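# Power-law tails and multiscaling of the current in the symmetric zero-range process at critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the condensation threshold of the symmetric zero-range process with hop rate $1+b/m$, a scaling hypothesis predicts that the variance of the time-integrated bond current $Q(t)$ grows as $t^{2/(b+1)}$ for $2<b<3$. We prove this prediction, with matching bounds that are uniform in time and ring size, and show that the growth law at $b=3$ is $\sqrt{t\ln t}$. We then go beyond the variance. On the infinite line, for every $b>2$, the probability that $|Q(t)|$ exceeds $x$ is of order $t^2x^{-2(b+1)}$ in a window extending up to $x$ of order $\sqrt t$. This tail is produced by two large masses on opposite sides of the bond. Consequently, moments of order $r>\max\{2(b+1),4(b-1)\}$ grow as $t^{r/2+1-b}$, so that single-parameter scaling fails even when the bulk-diffusion coefficient is nonzero. Finally, we obtain the large-deviation function of the current exactly and find that it does not depend on $b$.

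---

**Introduction:** In a one-dimensional diffusive system, the net number of particles crossing a bond in time $t$ is typically of order $t^{1/4}$. According to macroscopic fluctuation theory, its even cumulants all grow as $\sqrt t$, and a transfer of order $\sqrt t$ has a probability exponentially small in $\sqrt t$ [1,2]. This description assumes that mass fluctuations have light tails, which is not the case at a condensation transition.

The zero-range process (ZRP) is the standard model of such a transition [3]. Its current statistics have been studied with open boundaries, where atypical currents create temporary condensates [4], and on driven rings [5,6]. For the symmetric ZRP on a ring of size $L$, Chakraborty, Pradhan and Jain [7] calculated the current variance below the critical density using a closure approximation. At the critical density, they used a scaling hypothesis and simulations to argue that the variance grows as $t^{2/(b+1)}$ for $2<b<3$, and as $\sqrt t$ for $b\ge3$, before crossing over to $t/L$. They left the distribution and the higher moments as open problems. Later work has treated the variance near a different, mobility-driven, clustering transition [8].

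In this Letter, we derive the critical growth law from the microscopic dynamics, without a closure or a scaling assumption. We then determine the tail of the current, the growth of all its moments, and its large-deviation function. The main results are Eqs. (8)–(11), and the estimates behind them are proved in the Supplemental Material (SM).

**Model and its critical state:** On a ring of $L$ sites, a site holding $m$ particles sends one to each of its two neighbors at rate $u(m)/2$, where

$$u(0)=0,\qquad u(m)=1+\frac bm\quad(m\ge1),\qquad b>2. \tag{1}$$

The dynamics is reversible. In the critical grand canonical state, the masses $\eta=(m_y)$ are independent with law [3]

$$p(m)=\frac{b-1}{b}\,\frac{m!}{(b+1)_m},\qquad u(m)p(m)=p(m-1). \tag{2}$$

This law decays as $m^{-b}$ and has mean $\rho_c=1/(b-2)$. The critical canonical state is obtained by conditioning on the total mass $M=\lfloor\rho_cL\rfloor$. The infinite line is the limit $L\to\infty$ of the grand canonical ring at fixed $t$. Probability bounds that are uniform in $L$ carry over to it (Sec. I of the SM).

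Let $Q(t)$ be the steady-state net current across the bond $(0,1)$ up to time $t$. Its law is symmetric. We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $b$ and on fixed parameters such as a moment order, but not on $t$, $L$ or $x$. Both $t$ and $L$ are assumed larger than such constants.

With $\alpha=b-1$ and $\sigma^2(y)=\sum_m p(m)\min(m,y)^2$, we define the scale $w=w(t)$ by

$$w^4=t\,\sigma^2(w). \tag{3}$$

The function $\sigma^2(y)$ is of order $y^{3-b}$, $\ln y$ or $1$ for $b<3$, $b=3$ or $b>3$, respectively. Hence

$$w^2\asymp\begin{cases}t^{2/(b+1)}, & 2<b<3,\\ \sqrt{t\ln t}, & b=3,\\ \sqrt t, & b>3.\end{cases} \tag{4}$$

In all three cases, $t\lesssim w^{b+1}$.

**Theory of the bond-current distribution:** Let $q$ be a counter of net crossings of the bond, and let $F=q+f(\eta)$ have bounded jumps. The increment of $F$ is a martingale $\mathcal M(t)$ plus the time integral of a drift. Time reversal changes the sign of the increment but leaves that integral unchanged. Subtracting the two expressions gives the Lyons–Zheng decomposition [9],

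$$Q(t)+f(\eta_t)-f(\eta_0)=\tfrac12\big[\mathcal M(t)-\widehat{\mathcal M}(t)\big], \tag{5}$$

where $\widehat{\mathcal M}(t)$ has the same law as $\mathcal M(t)$.

A linear $f$, which averages the current over a fixed window, has infinite variance for $b\le3$. In Sec. II of the SM, we instead construct an $f$ whose window shrinks only when the mass is atypical on *both* sides of the bond, apart from much rarer events. This gives, in either ensemble, for every $N\ge1$ and all $x\ge w$,

$$P(|Q(t)|>x)\lesssim \frac{t^2}{x^{2(b+1)}}\min\Big(1,\frac{\sqrt t}{x}\Big)^{N}+\Big(\frac Wx\Big)^N,\qquad W^2=w^2+\frac tL. \tag{6}$$

On the infinite line, $W=w$.

Lower bounds come from estimating the cost of carrying a particle across the bond between heavily occupied sites. In Sec. III of the SM, we show in this way that, in either ensemble and for some constant $c>0$,

$$P(|Q(t)|>cw)\ge c\qquad\text{if } L\ge 8t/w^2. \tag{7}$$

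**Current variance at criticality:** Integrating Eq. (6) gives $\langle Q^2\rangle\lesssim W^2+t^2W^{-2b}\lesssim W^2$.

For the reverse inequality, let $\bar Q$ be the integrated current averaged over all $L$ bonds. Its drift telescopes to zero, so it is a martingale, with variance $\langle u\rangle t/L$. Translation invariance and the triangle inequality then give $\langle Q^2\rangle\ge\langle\bar Q^2\rangle\gtrsim t/L$. If $L<8t/w^2$, this is already of order $W^2$. Otherwise, Eq. (7) supplies the term $w^2$. Thus, in both ensembles,

$$\boxed{\ \langle Q^2(t)\rangle\asymp w(t)^2+\frac tL\ } \tag{8}$$

For $2<b<3$, this proves both critical growth laws of Ref. [7] and the crossover time $L^{(b+1)/(b-1)}$. At $b=3$, the $\sqrt t$ law stated there must be replaced by $\sqrt{t\ln t}$, with crossover time $L^2\ln L$. This correction is consistent with the logarithmically vanishing diffusivity noted in the supplement of Ref. [7].

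**Current distribution at criticality:** From now on we work on the infinite line. Fix $0<\delta<1/4$. Let $x_0=w$ for $2<b<3$, and $x_0=t^{1/4+\delta}$ for $b\ge3$. Then there is a constant $\kappa>0$ such that

$$\boxed{\ P(|Q(t)|>x)\asymp\frac{t^2}{x^{2(b+1)}}\qquad\text{for } x_0\le x\le\kappa\sqrt t\ } \tag{9}$$

The upper bound is Eq. (6) with $N$ large, and the lower bound is proved in Sec. III of the SM.

The exponent has a simple heuristic explanation. Two large masses at distance $\ell$ exchange about $\sqrt{t/\ell}$ particles in time $t$. Such two-site exchange is also the mechanism of condensate relocation [5,10]. A transfer of $x$ particles requires a mass of order $x$ within distance $\ell\sim t/x^2$ on each side of the bond. The probability of this is $(\ell x^{1-b})^2=t^2x^{-2(b+1)}$. Thus two big jumps are involved, in contrast to the single big jump familiar from heavy-tailed transport [11].

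For $2<b<3$, the window in Eq. (9) starts at the typical scale. Every limit point of the law of $Q(t)/t^{1/(b+1)}$ is therefore non-Gaussian, with tail exponent exactly $2(b+1)$.

We next consider moments of any order $r>0$. By Eq. (6),

$$\langle|Q|^r\rangle\lesssim w^r+t^2\int_w^{\sqrt t}x^{r-2b-3}\,dx+t^{r/2+1-b}.$$

The middle term is bounded by a multiple of the first for $r<2(b+1)$, and of the last for $r>2(b+1)$. At $r=2(b+1)$ it is of order $t^2\ln t$, which dominates only if $b<3$. In that case, integrating Eq. (9) gives a matching lower bound. The first term is matched by Eq. (7), and the last by Eq. (9) at $x=\kappa\sqrt t$. Hence

$$\boxed{\ \langle|Q(t)|^r\rangle\asymp\begin{cases}t^2\ln t, & 2<b<3\text{ and } r=2(b+1),\\[2pt] w(t)^r+t^{\,r/2+1-b}, & \text{otherwise}\end{cases}\ } \tag{10}$$

The growth exponent is piecewise linear in $r$, with a kink at

$$r_c=\max\{2(b+1),\,4(b-1)\}.$$

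This behavior is known as strong anomalous diffusion [12]. Beyond $r_c$, the exponent divided by $r$ is strictly increasing, so products of lower moments are negligible compared with the $r$th moment. Every even cumulant of order $r>r_c$ therefore also grows as $t^{r/2+1-b}$. This includes $b>3$, where the variance shows no anomaly.

**Large deviations at criticality:** Still larger currents have exponentially small probability. In Sec. IV of the SM, we prove that if $x/\sqrt{t\ln t}\to\infty$ while $x/t$ stays bounded, then

$$\boxed{\ \ln P(Q(t)>x)=-[1+o(1)]\,t\,I(x/t),\qquad I(j)=j\,\mathrm{arsinh}\,j-\sqrt{1+j^2}+1\ } \tag{11}$$

This is the rate function of the difference of two Poisson processes of rate $1/2$. It is realized by placing masses of order $t$ at both ends of the bond, at a cost that is only polynomial in $t$. The harder part is to show that no other strategy does better, even though lightly occupied sites have hop rates as large as $1+b$. Note that $I''(0)=1$, whereas $\langle Q^2\rangle/t\to0$, so the variance cannot be read off from the rate function.

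**Summary and concluding remarks:** At the critical density, the current has a core of width $w(t)$, a power-law tail generated by pairs of large masses, and a Poissonian far tail. The variance is determined by the core and the high moments by the end of the power-law tail, so no single scaling variable describes both.

Equations (8)–(10) hold up to constant factors, while Eq. (11) includes the exact constant. We have not determined the amplitudes in Eqs. (8)–(10), the scaling function of the core, or the crossovers between the three regimes. These questions, and the extension to the condensed phase, are left for future work.

---

# Supplemental Material

We call $(y,y+1)$ "bond $y$" and write $E$ for the steady-state average. Norms and scalar products are those of $L^2$ of the steady state. The bound $u\le1+b$ is used throughout.

## I. Preliminary estimates

### A. Clocks and the infinite line

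Attach two independent Poisson clocks to each directed bond. The *basic* clock has rate $1/2$ and moves a particle whenever the departure site is occupied. The *extra* clock has rate $b/2$, and its rings carry independent uniform marks in $[0,1]$. It moves a particle if the departure site holds $m\ge1$ particles and the mark is at most $1/m$.

Fix $t$. With probability tending to one as $L\to\infty$, there is a bond on each side of the origin, within distance $L/3$, whose clocks do not ring before $t$. On this event, $Q(t)$ is the same on the grand canonical ring and on the line.

### B. Weighted sums of masses

Let $X=\sum_jg_j(m_j-\rho_c)$, with $0\le g_j\le1$ and at most $n$ nonzero weights. For $y\ge1$, put $v=n\sigma^2(y)/y^2$. In the grand canonical state, for every $N\ge1$,

$$P(X>y)\lesssim ny^{-\alpha}+v^N,\qquad P(X<-y)\lesssim v^N. \tag{S1}$$

This is a bound of Fuk–Nagaev type [13]. To prove it, we may assume that $v$ is small. Truncate the masses at $y'=y/(2N)$, and let $X'$ be the corresponding centered sum. We have

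$$nE(m-y')_+\lesssim ny^{1-\alpha}\lesssim vy,$$

so $X\ge X'-y/2$. Also $X\le X'$ unless some mass exceeds $y'$, which has probability $\lesssim ny^{-\alpha}$.

For a sum of independent centered variables bounded by $B$, with total variance $V$, Bennett's inequality [13] bounds each tail at level $s$ by $(eV/sB)^{s/B}$. Thus $P(|X'|\ge y/2)\le2(4eNv)^N$, which proves Eq. (S1).

### C. Canonical state

Let $S_\ell$ be a sum of $\ell$ independent masses, and define $d_\ell$ by $d_\ell^2=\ell\sigma^2(d_\ell)$. Gnedenko's local limit theorem [14] states that

$$\sup_j\Big|d_\ell P(S_\ell=j)-\Phi\Big(\frac{j-\rho_c\ell}{d_\ell}\Big)\Big|\to0.$$

Here $\Phi$ is a stable density of index $\min(\alpha,2)>1$, so it is bounded, continuous and strictly positive.

On a set $V$ of at most $L/2$ sites, with mass $S_V$, the density of the canonical state relative to the grand canonical one is

$$\frac{P(S_{L-|V|}=M-S_V)}{P(S_L=M)}.$$

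By the local limit theorem, this ratio is bounded above. For each fixed $A$, it is also bounded below on the event $|S_V-\rho_c|V||\le Ad_L$, whose grand canonical probability is uniformly close to one for large $A$. For observables supported on $V$, we conclude that:

- Upper bounds on expectations of nonnegative observables transfer to the canonical state, up to a constant.
- Events whose probability is bounded below keep this property in the canonical state.

The same holds with $M-1$ particles. In particular, $\langle u\rangle\ge P(m_0\ge1)\gtrsim1$.

### D. Removing one particle

Let $e_y$ denote a single particle at site $y$. Equation (2) implies

$$E[u(m_y)g(\eta)]=\hat E[g(\xi+e_y)]. \tag{S2}$$

In the grand canonical state, $\hat E=E$. In the canonical state, $\hat E$ is $\langle u\rangle$ times the expectation with $M-1$ particles. In neither case does $\hat E$ depend on $y$.

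## II. Upper bound on the current distribution

### A. Choice of the observable

Define heights by $h_0=q$ and $h_{y-1}-h_y=m_y-\rho_c$. A jump across bond $y$ changes $h_y$ by $\pm1$ and leaves the other heights unchanged.

Let $2^n$ be the largest power of two not exceeding $\min(t/w^2,L/4)$, so that

$$1\le t2^{-n}\lesssim W^2.$$

For $1\le k\le n$, *block $k$* consists of the bonds $2^{k-1}\le|y|<2^k$. Block $0$ is bond $0$. Let $H_k^+$ and $H_k^-$ be the averages of $h_y$ over the right and left halves of block $k$, and put

$$X_k^+=h_0-H_k^+,\qquad X_k^-=H_k^--h_0,\qquad Y_k=\max_{1\le j\le k}\max(0,-X_j^+,-X_j^-).$$

The variables $X_k^\pm$ are sums of the type in Eq. (S1), over fewer than $2^k$ sites on opposite sides of the bond. They are therefore independent in the grand canonical state. Fewer than $L/2$ sites are involved in total, so by Sec. I C the static bounds below also hold in the canonical state.

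Given $x\ge w$, define the real number $k_*$, which may be negative, by $2^{k_*}=t/x^2$. Set

$$\gamma=\frac1{4\alpha},\qquad a_k=c_0\,x\,2^{-\gamma|k-k_*|},\qquad \beta_k=a_1+\dots+a_k,$$

where $c_0=c_0(b)$ is small enough that $\beta_n\le x/8$. For $0\le k\le n$ we have $2^{|k-k_*|}\lesssim x^2$, because $2^n\le t\lesssim w^4\le x^4$. Hence $a_k\gtrsim x^{1/2}$, and we may assume $a_k\ge4$.

We take $F=F_n$, where

$$F_0=h_0,\qquad F_k=\min\big\{\max\{F_{k-1},\,H_k^++\beta_k\},\ H_k^--\beta_k\big\}. \tag{S3}$$

Then $F=q+f(\eta)$, and $F$ is 1-Lipschitz in each of $h_0$ and $H_k^\pm$. Since $H_k^+\le h_0+Y_k$ and $H_k^-\ge h_0-Y_k$, induction gives

$$|F_k-h_0|\le\beta_k+Y_k. \tag{S4}$$

The inequality $\sigma^2(x)\lesssim(x/w)\sigma^2(w)$ and Eq. (3) imply

$$\frac{2^n\sigma^2(x)}{x^2}\lesssim\frac wx,\qquad \frac{2^{k_*}\sigma^2(x)}{x^2}\lesssim\Big(\frac wx\Big)^3. \tag{S5}$$

Summing the second bound in Eq. (S1) over the blocks, we obtain

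$$P(|f|>x/4)\le P(Y_n>x/8)\lesssim(w/x)^N. \tag{S6}$$

### B. Jumps of the observable

Call block $k\ge1$ *screening* if

$$Y_k\le a_k/4\qquad\text{and}\qquad\min(X_k^+,X_k^-)\le a_k/4.$$

One jump changes each of $Y_k$ and $X_k^\pm$ by at most one. For a screening block, one of the following two cases therefore holds both before and after any jump.

- If $X_k^++Y_k\le a_k$, Eq. (S4) gives $F_{k-1}\le H_k^++\beta_k$. Then $F_k=\min\{H_k^++\beta_k,\,H_k^--\beta_k\}$.
- If $X_k^-+Y_k\le a_k$, Eq. (S4) gives $F_{k-1}\ge H_k^--\beta_k$. Then $F_k=H_k^--\beta_k$.

In either case, jumps in blocks $j<k$ do not change $F$.

Let $K(\eta)$ be the largest index of a screening block, with $K=0$ if there is none. Block $j$ contains $2^j$ bonds, and a jump across one of them changes $F$ by at most $2^{1-j}$. For $r\ge2$, it follows that

$$\sum_{\text{jumps from }\eta}(\text{rate})\,|\Delta F|^r\lesssim2^{-(r-1)K(\eta)}. \tag{S7}$$

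If $K=k<n$, then block $k+1$ is not screening. Either $Y_{k+1}>a_{k+1}/4$, or both of $X_{k+1}^\pm$ exceed $a_{k+1}/4$. By independence and Eq. (S1),

$$P(K=k)\lesssim(2^ka_k^{-\alpha})^2+\big(2^k\sigma^2(x)/a_k^2\big)^N.$$

Writing $z=k-k_*$ and using Eq. (S5), this becomes

$$P(K=k)\lesssim\frac{t^2}{x^{2(b+1)}}\,2^{2z+|z|/2}+\Big(\frac wx\Big)^{3N}2^{N(z+2\gamma|z|)}. \tag{S8}$$

### C. Martingale estimate

Split the martingale in Eq. (5) as $\mathcal M=\mathcal M_1+\mathcal M_2$. The first part collects the compensated jumps made from configurations with $K<k_*$, and the second part collects the rest.

For $\mathcal M_1$ we use the second moment. For $\mathcal M_2$ we use the Burkholder–Rosenthal inequality [15],

$$E|\mathcal M_2(t)|^{2N}\lesssim E\,\mathcal V^N+E\sum_{s\le t}|\Delta\mathcal M_2(s)|^{2N},$$

where $\mathcal V$ is the predictable quadratic variation at time $t$. Stationarity, Jensen's inequality and Eq. (S7) give

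$$E\mathcal M_1^2\lesssim\sum_{k<k_*}t2^{-k}P(K=k),\qquad E\mathcal M_2^{2N}\lesssim\sum_{k\ge k_*}(t2^{-k})^NP(K=k).$$

The jump term has been absorbed using $t2^{-k}\ge1$. Since $t2^{-k}/x^2=2^{-z}$, Markov's inequality yields

$$P(|\mathcal M|>x/2)\lesssim\sum_{k=0}^n\min(2^{-z},2^{-Nz})\,P(K=k). \tag{S9}$$

Take $N\ge3$. There are three contributions to this sum.

1. The term $k=n$ is at most $(t2^{-n}/x^2)^N\lesssim(W/x)^{2N}$.
2. The first term of Eq. (S8) produces the factors $2^{-|z|/2}$ for $z<0$ and $2^{-(N-5/2)z}$ for $z\ge0$. Since $z\ge-k_*$, its total contribution is $\lesssim t^2x^{-2(b+1)}\min(1,t/x^2)^{N-5/2}$.
3. The second term of Eq. (S8) gives a convergent geometric series for $z<0$, because $N(1-2\gamma)>1$. For $z\ge0$ it produces the factors $2^{2\gamma Nz}$, with $2^z\le x^2/w^2$. Its total contribution is $\lesssim(w/x)^{(3-4\gamma)N}\le(w/x)^{2N}$.

Finally, Eq. (5) implies

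$$P(|Q|>x)\le2P(|f|>x/4)+2P(|\mathcal M|>x/2).$$

Equation (6) is trivial for $x<W$. For $x\ge W$, it follows from Eqs. (S6) and (S9), since $N$ is arbitrary.

## III. Lower bounds on the current distribution

### A. A transport inequality

Let $\mathcal L_\zeta$ be the generator in which jumps across bond $0$ carry the phases $e^{\pm i\zeta}$. It is self-adjoint, and by Eq. (S2) its Dirichlet form is

$$\mathcal D_\zeta(g)=\frac12\sum_y\hat E\big|e^{i\zeta\delta_{y,0}}g(\xi+e_{y+1})-g(\xi+e_y)\big|^2.$$

For a function $0\le G\le1$, define

$$\Delta_\zeta=\langle G,(1-e^{t\mathcal L_\zeta})G\rangle=EG^2-E[G(\eta_0)G(\eta_t)\cos\zeta Q(t)].$$

With $g=e^{t\mathcal L_\zeta}G$, the spectral theorem gives

$$\|G-g\|^2\le\Delta_\zeta,\qquad t\mathcal D_\zeta(g)\le\Delta_\zeta,\qquad \Delta_0\le t\mathcal D_0(G). \tag{S10}$$

Fix $w\le x\le\sqrt t$, and set $\zeta=1/x$ and $n=\lceil t/x^2\rceil$. Let $J_+=\{n+1,\dots,2n\}$, and let $J_-$ be its image under $y\mapsto1-y$. We assume $L\ge4n$.

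For a weight $0\le\theta(m)\le1$, put $\psi(m)=u(m)\theta(m-1)-\theta(m)$. By Eq. (2), $\psi$ has mean zero under $p$. Suppose that

$$s:=n\sum_mp(m)\theta(m)\lesssim1,\qquad n\sum_mp(m)\psi(m)^2\lesssim \frac{s}{x^2}. \tag{S11}$$

Let $A_\pm$ and $\Psi_\pm$ be the sums of $\theta(m_j)$ and $\psi(m_j)$ over $J_\pm$, and let $B_\pm=A_\pm+\Psi_\pm\ge0$. Define

$$Z=e^{i\zeta}A_-B_+-B_-A_+=(e^{i\zeta}-1)A_-B_++A_-\Psi_+-\Psi_-A_+.$$

In the grand canonical state, $EA_\pm^2\le s+s^2\lesssim s$ and $E\Psi_\pm^2\lesssim s/x^2$. By independence of the two sides,

$$\|Z\|\lesssim s/x,\qquad \hat E[A_-^2A_+^2]\lesssim s^2.$$

By Sec. I C, these two bounds also hold in the canonical state.

Equation (S2) gives the identity

$$E[gZ]=\sum_{l\in J_-}\sum_{j\in J_+}\hat E\Big[\theta(\xi_l)\theta(\xi_j)\big(e^{i\zeta}g(\xi+e_j)-g(\xi+e_l)\big)\Big].$$

As in the usual moving-particle argument [16], we telescope each difference along the fewer than $4n$ bonds from $l$ to $j$. The Cauchy–Schwarz inequality and Eq. (S10) then give

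$$|E[gZ]|^2\le8n\,\hat E[A_-^2A_+^2]\,\mathcal D_\zeta(g)\lesssim \frac{s^2}{x^2}\,\Delta_\zeta.$$

The same bound holds for $|E[(G-g)Z]|^2\le\|Z\|^2\Delta_\zeta$. On the other hand, $\mathrm{Im}\,E[GZ]=\sin(1/x)\,E[GA_-B_+]$. Combining these facts, we arrive at

$$\Delta_{1/x}\gtrsim s^{-2}\big(E[GA_-B_+]\big)^2. \tag{S12}$$

### B. Typical currents

Take $x=w$, $G=1$ and $\theta(m)=\min(m/w,1)^2$. Then $s=nw^2/t\in[1,2]$. Also $|\psi(m)|\le(b+2)\min(m,w)/w^2$, so Eq. (S11) holds. The condition $L\ge8t/w^2$ ensures $L\ge4n$.

In the grand canonical state, $A_-$ and $B_+$ are independent, with mean $s$ and bounded second moments. By the Paley–Zygmund inequality, the probability that both exceed $s/2$ is bounded below. By Sec. I C, this remains true in the canonical state. Equation (S12) therefore gives $E[1-\cos(Q/w)]\gtrsim1$ in both ensembles. Since

$$E[1-\cos(Q/w)]\le c^2/2+2P(|Q|>cw),$$

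a small enough $c$ gives Eq. (7).

### C. Power-law tail

We now use the grand canonical state with $L$ large, and take $x_0\le x\le\sqrt t$. Let $U=\Lambda x$, where the large constant $\Lambda$ will be fixed at the end. Until then, all implicit constants are independent of $\Lambda$.

Choose $\theta(m)=\min\{1,(m/U-1)_+\}$. Then $\psi$ vanishes for $m\le U$, and $|\psi|\le(1+b)/U$. Thus Eq. (S11) holds, with

$$s\asymp nU^{-\alpha}\asymp\Lambda^{-\alpha}\,t\,x^{-(b+1)}\lesssim\Lambda^{-\alpha}.$$

Let $X_+=\sum_jg_j(m_j-\rho_c)$, where the weight $g_j$ equals one on $[n,2n]$, vanishes outside $(0,3n)$, and is linear in between. Let $X_-$ be its mirror image.

Put $v=n\sigma^2(U)/U^2$. For $b<3$, we have $v\asymp s$. For $b\ge3$, the condition $x\ge t^{1/4+\delta}$ gives $v\lesssim U^{-\delta'}$ for some $\delta'>0$, so $v^N\lesssim s$ for large $N$. In both cases, Eq. (S1) yields

$$P(|X_\pm|>U/8)\lesssim s. \tag{S13}$$

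The same bound holds if one site is omitted from the sum.

Take $G=\chi(X_-/U)\chi(X_+/U)$, where $\chi$ is zero below $1/4$, one above $1/2$, and linear in between. We need three estimates.

1. Equation (S13) and independence give $EG^2\lesssim s^2$.
2. A site $j\in J_+$ contributes to $B_+$ only if $m_j>U$. Given such an $m_j$, Eq. (S13) shows that $X_+\ge U/2$ with probability at least $1/2$, once $\Lambda$ is large. The same applies on the left. Thus $E[GA_-B_+]\ge s^2/4$, and Eq. (S12) gives $\Delta_{1/x}\gtrsim s^2$.
3. At most $6n+1$ bonds affect $G$. A jump across one of them changes $G$ by $O(1/(nU))$, and only if both $X_\pm>U/8$. Hence $\Delta_0\le t\mathcal D_0(G)\lesssim ts^2/(nU^2)\le s^2/\Lambda^2$.

Now fix $\Lambda$ so large that $\Delta_{1/x}-\Delta_0\gtrsim s^2$. Then

$$s^2\lesssim E\big[G(\eta_0)G(\eta_t)\big(1-\cos(Q/x)\big)\big]\le\frac{\kappa^2}{2}EG^2+2P(|Q|>\kappa x).$$

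For a small constant $\kappa$, estimate 1 lets us absorb the first term on the right. We obtain

$$P(|Q|>\kappa x)\gtrsim t^2x^{-2(b+1)}.$$

Replacing $x$ by $x/\kappa$ proves the lower bound in Eq. (9).

## IV. Large deviations of the current

### A. Upper bound

We show that, for every $\varepsilon,\lambda_0>0$, uniformly on large grand canonical rings,

$$Ee^{\lambda Q(t)}\le C(\varepsilon,\lambda_0)\,e^{(1+\varepsilon)t(\cosh\lambda-1)},\qquad|\lambda|\le\lambda_0. \tag{S14}$$

The idea is to count half of the current next to a large mass on each side of the bond. If there is no such mass nearby, that half is spread over many bonds.

Fix a large integer $R$ and a large $\tau$. With $S_j=m_1+\dots+m_j$ and $S_0=0$, define

$$\phi_j=2\tau^2(R+1-j)+S_{j-1}\quad(1\le j\le R),\qquad \phi_{R+1}=\frac1R\sum_{j=1}^RS_j,$$

$$\phi^+=-\tau\ln\sum_{j=1}^{R+1}e^{-\phi_j/\tau},\qquad \pi_j^+=e^{(\phi^+-\phi_j)/\tau}.$$

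The weights $\pi_j^+$ sum to one, and $\phi^+$ is bounded:

$$-\tau\ln(R+1)\le\phi^+\le2\tau^2R.$$

For $j\le R$, we have $\phi_j-\phi_{j+1}\ge2\tau^2-m_j$. So either $m_j>\tau^2$, in which case $u(m_j)\le1+b/\tau^2$, or else $\pi_j^+\le e^{-\tau}$. Removing a particle changes each weight by a factor of at most $e^{2/\tau}$. Consequently,

$$u(m_j)\,\pi_j^+(\eta-e_j)\le\pi_j^+(\eta)+C/\tau,\qquad j\le R. \tag{S15}$$

Define $\phi^-$ and $\pi_l^-$ by the reflection $y\mapsto1-y$, and take $F=q+(\phi^--\phi^+)/2$. Let $d_y(\xi)$ be the increment of $F$ in the jump $\xi+e_y\to\xi+e_{y+1}$. It vanishes for $|y|>R$ and satisfies $|d_y|\le1$. A first-order expansion gives

$$d_y=\sum_{l,j}\pi_l^-(\xi)\pi_j^+(\xi)\,d_y^{\,lj}+O(1/\tau). \tag{S16}$$

Here the pattern $d^{\,lj}$ is the sum of a right part and a left part. The right part puts weight $1/2$ on bond $j-1$ if $j\le R$. If $j=R+1$, it puts weight $1/(2R)$ on each of the bonds $1,\dots,R$. The left part is the mirror image, with index $l$.

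Let $\mathcal A$ be the generator with each jump weighted by $e^{\lambda\Delta F}$. For $g\ge0$, write $s_y=g(\xi+e_y)$. Equation (S2) gives

$$\langle g,\mathcal Ag\rangle=\hat E\sum_y\Big[\cosh(\lambda d_y)\,s_ys_{y+1}-\tfrac12(s_y^2+s_{y+1}^2)\Big]. \tag{S17}$$

It also gives $\hat Es_y^2\le(1+b)\|g\|^2$. The error term in Eq. (S16) therefore contributes at most $CR\lambda^2\|g\|^2/\tau$.

By convexity of $\cosh$, it remains to bound the sum in Eq. (S17) for each pattern and then average with the weights $\pi_l^-\pi_j^+$. Write $\mu=\cosh\lambda-1$. The left and right parts overlap only for $l=j=1$, so there are four kinds of bonds.

- Weight $1$ occurs only on bond $0$, for $l=j=1$. It contributes at most $\frac\mu2(s_0^2+s_1^2)$.
- Weight $1/2$ on bond $j-1$ contributes at most $\frac12\sinh^2(\lambda/2)\,s_j^2=\frac\mu4s_j^2$, as is seen by maximizing over $s_{j-1}$. Its left counterpart contributes at most $\frac\mu4s_{1-l}^2$.
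- Weight $1/(2R)$ contributes at most $C\lambda^2R^{-2}(s_y^2+s_{y+1}^2)$.
- Weight $0$ gives a nonpositive contribution.

Averaging, and using $\lambda^2\le2\mu$, we find

$$\langle g,\mathcal Ag\rangle\le\frac\mu2\sum_{j=1}^R\hat E\big[\pi_j^+s_j^2+\pi_j^-s_{1-j}^2\big]+C\mu\Big(\frac1R+\frac R\tau\Big)\|g\|^2.$$

By Eqs. (S2) and (S15), the first term is at most $\mu(1+CR/\tau)\|g\|^2$. Choosing first $R$ and then $\tau$ large gives

$$\langle g,\mathcal Ag\rangle\le(1+\varepsilon)\mu\|g\|^2.$$

We apply this to $g=e^{t\mathcal A}1\ge0$, as in the standard Feynman–Kac bound [16], and obtain $\|e^{t\mathcal A}1\|\le e^{(1+\varepsilon)\mu t}$. Since $Ee^{\lambda[F(t)-F(0)]}=\langle1,e^{t\mathcal A}1\rangle$ and $F-q$ is bounded, Eq. (S14) follows.

Finally, choose $\lambda=\mathrm{arsinh}(x/t)$. Then $I(x/t)=\lambda\sinh\lambda-\mu\ge\mu$, and Markov's inequality gives

$$P(Q(t)>x)\le C\,e^{-(1-\varepsilon)tI(x/t)}.$$

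### B. Lower bound

Let $\Pi_+$ and $\Pi_-$ count the rings, up to time $t$, of the rightward and leftward basic clocks of bond $0$. For a large constant $A$, consider four independent events.

1. Initially $m_0,m_1>3At$. This has probability $\gtrsim t^{-2\alpha}$.
2. The clocks from $0$ to $-1$ and from $1$ to $2$ ring at most $At$ times in total. This has probability tending to one.
3. The extra clocks of bond $0$ have no ring with a mark at most $1/(At)$. This has probability $e^{-b/A}$.
4. We have $\Pi_+-\Pi_->x$ and $\Pi_++\Pi_-\le At$.

The difference $\Pi_+-\Pi_-$ has cumulant generating function $t(\cosh\lambda-1)$. For $\sqrt t\ll x\lesssim t$, Cramér's theorem and its moderate-deviation version [17] give

$$P(\Pi_+-\Pi_->x)=e^{-[1+o(1)]tI(x/t)}.$$

For large $A$, the probability $P(\Pi_++\Pi_->At)\le e^{-t(A\ln A-A+1)}$ is negligible in comparison. The fourth event therefore has the same asymptotics.

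On the intersection of the four events, $m_0$ and $m_1$ stay above $At$. The extra clocks of bond $0$ then move no particles, so $Q(t)=\Pi_+-\Pi_->x$. Thus

$$P(Q(t)>x)\gtrsim t^{-2\alpha}\,e^{-[1+o(1)]tI(x/t)}.$$

Since $tI(x/t)\asymp x^2/t\gg\ln t$, the prefactor does not affect the logarithmic asymptotics. Together with the upper bound, this proves Eq. (11).
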